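\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\phin}{\varphi_{\mathrm{in}}}
\newcommand{\phout}{\varphi_{\mathrm{out}}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Id}{\mathrm{Id}}
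\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\setlist{itemsep=2pt,topsep=4pt}

\title{\textbf{Critical intensity and optimal community recovery\\
in the weight-dependent random connection model}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The weight-dependent random connection model with preferential attachment kernel is a sparse geometric graph with power-law degrees, in which two communities are known to be recoverable at high intensity. We study recovery at every intensity $\lambda$, for any number of communities, in dimension $d\geq2$ and with observed positions and ages. For all nonincreasing, integrable and assortative profiles, we show that (i) weak recovery is possible if and only if $\lambda$ is strictly larger than a critical value $\lambda_c$; (ii) at every $\lambda>\lambda_c$, the optimal overlap equals the information flow from infinity $\Gamma(\lambda)$, and linear-time algorithms approach it arbitrarily closely. There is therefore no computationally hard phase. For profiles decaying as $t^{-\delta}$ and attachment exponent $\gamma$, we also show that (iii) $\lambda_c=0$ exactly when $\gamma\geq\delta/(\delta+1)$; (iv) if $\delta<\max\{2,1/(1-\gamma)\}$, the transition is continuous, and the optimal overlap at $\lambda_c$ decays at least as a power of the volume. These conclusions hold however many communities there are, in contrast with the jump and the hard phase predicted for the stochastic block model.
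\end{abstract}

{\bf Keywords:} community detection, random connection models, preferential attachment, optimal overlap, critical point, information--computation gap

\section{Introduction}

In a network with bounded mean degree, every method misclassifies a positive fraction of the nodes. One then wants to know when it is possible to beat a random guess, what the best accuracy is, and whether an efficient algorithm reaches it. For the stochastic block model (SBM) with two symmetric communities, the best accuracy is that of an observer who is given all labels far from the node to be classified, and it can be reached efficiently \cite{mns,yp}. With many communities, the optimal accuracy is instead predicted to jump at the threshold, and a computationally hard phase is expected \cite{decelle}. Recovery is indeed possible in a range where no efficient algorithm is known \cite{abbesandon,banks}. These results use the locally tree-like or mean-field structure of the SBM.

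Much less is known for sparse geometric graphs, which have many short cycles. Abbe, Baccelli and Sankararaman \cite{abs} proved that the Euclidean block model has a nontrivial threshold. They introduced {\it information flow from infinity} as a necessary condition for recovery, and gave an algorithm that works at sufficiently high intensity. For synchronisation on lattices, efficient algorithms are known at low noise \cite{ammss}, or when a small fraction of the labels is revealed \cite{elalaouimontanari}. El Alaoui \cite{elalaoui} reaches a threshold using additional measurements and an unproved regularity assumption. Sharp thresholds are available for exact recovery, which requires logarithmic degrees \cite{gnw}.

The weight-dependent random connection model (WDRCM) \cite{gracar2019,gracar2021} adds power-law degrees to the geometry. Bernard and Lachi\`eze-Rey \cite{bl} introduced communities in this model. They proved that two communities can be recovered with an overlap tending to one as the intensity tends to infinity, even when ages and parameters are unknown. Their results leave open the threshold and the best overlap at a given intensity.

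We address the following three problems in their model, with observed ages and any number of communities.
\begin{itemize}
\item The {\it optimal overlap}. We identify it, at every intensity where weak recovery is possible, with the information flow from infinity.
\item {\it Efficient recovery}. We approach this overlap in linear time, all the way down to the threshold.
\item The {\it critical point}. We prove that weak recovery fails there. For slowly decaying profiles, we prove that the optimal overlap vanishes continuously, with a power-law bound at criticality.
\end{itemize}

The proofs start from the scale invariance of the preferential attachment kernel, which was used in \cite{jacobmorters,gracar2019} to identify local limits. Enlarging the window is equivalent to adding younger nodes to a fixed window. We draw two consequences for inference.

First, a thin layer of young nodes can be added without changing the model. The labels outside a large box carry an amount of information negligible with respect to its volume, so they hardly help to predict the edges of these new nodes. Since the new edges measure relative labels, the outside hardly helps to predict relative labels either. Entropy arguments of this kind on amenable graphs appear in \cite{elalaouimontanari}, where they rely on side information. Here the perturbation costs nothing, and the conclusion holds at every intensity.

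Second, a fixed window contains no node older than a given age with positive probability. An estimator that succeeds with probability tending to one must therefore succeed without the old nodes. Kolmogorov's zero--one law turns this into exact recovery of the oldest nodes of a window. This is a finite-size criterion, so it persists when the intensity is slightly lowered. A multiscale alignment, in the spirit of \cite{ammss}, then gives the algorithm.

For slowly decaying profiles, we also show that a polynomially small overlap in a single large box can be carried to all larger scales. This step is inspired by the renormalisation of long-range percolation due to Berger \cite{berger}, its extension to inhomogeneous models by M\"onch \cite{monch}, and the critical bounds of Hutchcroft \cite{hutchcroft}. Clusters are not available for inference, and we replace their size by the nuclear norm of a correlation matrix.

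Section~\ref{sec:model} states the results. Section~\ref{sec:flow} studies the information flow from infinity, Section~\ref{sec:sync} proves the zero--one law, and Section~\ref{sec:recovery} constructs the algorithm. Section~\ref{sec:power} treats power-law profiles. The alignment on the grid is proved in Appendix~\ref{app:grid}.

\section{Model and main results}\label{sec:model}

\subsection{Marked process and connection kernel}

Fix $d\geq2$, a number of communities $q\geq2$, and $\gamma\in(0,1)$. The nodes $X=(x,u)$ form a Poisson process on $\R^d\times(0,\infty)$ with intensity $\lambda\dd x\dd u$, where $\lambda>0$. As in \cite{bl}, we call $u$ the age. It is really a birth time, so that old nodes have small $u$. Only ages in $(0,1]$ are observed; the others serve in the proofs.

Labels $\sigma_X$ are independent and uniform among the vertices $e_1,\ldots,e_q$ of a regular simplex inscribed in the unit sphere of $\R^{q-1}$. Thus
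\begin{equation}\label{eq:simplex}
\ip{e_i}{e_j}=-\frac1{q-1}\quad(i\neq j),\qquad
\E\sigma_X=0,\qquad \E[\sigma_X\sigma_X^\top]=\frac{\Id}{q-1},
\end{equation}
and permutations of the labels act as orthogonal maps. For $q=2$, the labels are $\pm1$. For $X=(x,u)$ and $Y=(y,v)$, set
\[
g(u,v)=(u\wedge v)^\gamma(u\vee v)^{1-\gamma},\qquad
\kappa_{XY}=g(u,v)|x-y|^d.
\]
Each pair carries an independent uniform variable $U_{XY}$ on $[0,1]$. We draw an edge $X\sim Y$ if $U_{XY}\leq\phin(\kappa_{XY})$ when the labels agree, and if $U_{XY}\leq\phout(\kappa_{XY})$ when they differ. The density parameter $\beta$ of \cite{bl} is absorbed into the profiles. Throughout, we make the assumptions used there for recovery:
\begin{description}[leftmargin=1.5cm,style=nextline]
\item[(A0)] The profiles are nonincreasing and integrable on $(0,\infty)$.
\item[(H)] We have $0\leq\phout\leq\phin\leq1$, and $\psi=\phin-\phout$ is positive on a set of positive measure.
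\end{description}
Some results use the following additional condition, for a given $\delta>1$:
\begin{description}[leftmargin=1.5cm,style=nextline]
\item[(P)] There are $c_-,c_+,t_1>0$ such that $c_-t^{-\delta}\leq\psi(t)\leq\phin(t)\leq c_+t^{-\delta}$ for $t\geq t_1$.
\end{description}

For $D\subset\R^d\times(0,\infty)$, let $G(D)$ be the graph induced on $D$, with positions and ages but without labels. Let $B_n$ be the centred cube of volume $n$, and write
\[
G=G(\R^d\times(0,1]),\qquad G_n=G(B_n\times(0,1]).
\]
The graph $G_n$ has $N_n$ nodes and edge set $E_n$. A pair with $U_{XY}\leq\phin(\kappa_{XY})$ is a {\it potential edge}. Potential edges are independent of the labels and, by (A0), a typical node of $G$ has a finite expected number of them. Labelled graphs on disjoint regions are independent, so the labelled graph $G$ is ergodic under translations. We refer to \cite{lastpenrose} for Palm laws and the Mecke formula.

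The law of the labelled graph is invariant under isometries of $\R^d$ and, since $g$ is homogeneous of degree one, under the maps
\begin{equation}\label{eq:scaling}
(x,u)\longmapsto(rx,r^{-d}u),\qquad r>0.
\end{equation}
In particular, $G_n$ is a rescaled copy of $G(B_1\times(0,n])$.

\subsection{Weak recovery and information flow from infinity}

An estimator $\hat\sigma$ assigns labels to the nodes of $G_n$. It may use $G_n$, the model parameters and independent randomness.

\begin{definition}[Overlap and weak recovery]
The overlap of an estimator is
\[
\ov_n=\max_\pi\frac1{N_n}\sum_{X\in G_n}\ip{\sigma_X}{\pi\hat\sigma_X}\in[0,1],
\]
where $\pi$ runs over permutations of the labels, and $\ov_n=1$ if $N_n=0$. Weak recovery is possible if there are estimators and $\varepsilon>0$ with $\Prob(\ov_n\geq\varepsilon)\to1$ as $n\to\infty$.
\end{definition}

If $p$ is the fraction of correct labels under the best permutation, then $\ov_n=(qp-1)/(q-1)$. For $q=2$, these are the definitions of \cite{abs,bl}.

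For a node $X$ of $G$, let $m_X^R$ be the conditional expectation of $\sigma_X$ given $G$ and the labels of its nodes at distance more than $R$ from $x$. By reverse martingale convergence,
\[
m_X^R\xrightarrow[R\to\infty]{}m_X:=\E[\sigma_X\mid\T],\qquad
\T=\bigcap_{R>0}\sigma\bigl(G,\ (\sigma_Y)_{Y\in G,\,|y|>R}\bigr).
\]

\begin{definition}[Information flow from infinity]
With $o$ the typical node of $G$ under the Palm law, set
\[
\Gamma(\lambda)=\E^0\Bigl[\max_{1\leq i\leq q}\ip{e_i}{m_o}\Bigr].
\]
\end{definition}

This is the best mean score $\ip{\sigma_o}{\hat\sigma_o}$ of an observer who sees the infinite graph and all labels outside an arbitrarily large ball. It vanishes exactly when $m_o=0$ almost surely.

\subsection{Main results}

\begin{theorem}[Threshold, optimal overlap and efficient recovery]\label{th:main}
Assume (A0) and (H). There exists $\lambda_c\in[0,\infty)$ with the following properties.
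\begin{enumerate}
\item \textit{[Threshold.]} Weak recovery is possible if and only if $\lambda>\lambda_c$. More precisely, if $\lambda\leq\lambda_c$, then $\limsup_n\Prob(\ov_n\geq\varepsilon)<1$ for all estimators and all $\varepsilon>0$.
\item \textit{[Optimal overlap.]} Let $\lambda>\lambda_c$ and $\varepsilon>0$. Then $\Gamma(\lambda)>0$, all estimators satisfy $\Prob(\ov_n\leq\Gamma(\lambda)+\varepsilon)\to1$, and there is a deterministic estimator, computed in $O(n+N_n+|E_n|)$ operations, such that
\[
\Prob\bigl(\ov_n\geq\Gamma(\lambda)-\varepsilon\bigr)\longrightarrow1.
\]
\item \textit{[Regularity.]} The function $\Gamma$ is nondecreasing and right-continuous on $(0,\infty)$, and continuous on $(\lambda_c,\infty)$.
\end{enumerate}
\end{theorem}

The algorithm uses finite tables. These tables, and the constant in the running time, depend on the model and on $\varepsilon$, but not on $n$.

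\begin{theorem}[Power-law profiles and continuity of the transition]\label{th:power}
Assume in addition (P).
\begin{enumerate}
\item \textit{[Vanishing threshold.]} We have $\lambda_c=0$ if and only if $\gamma\geq\delta/(\delta+1)$.
\item \textit{[Continuity.]} Suppose that
\begin{equation}\label{eq:weak-decay}
\delta<\max\Bigl\{2,\frac1{1-\gamma}\Bigr\}.
\end{equation}
Then $\Gamma$ is continuous on $(0,\infty)$ and vanishes exactly on $(0,\lambda_c]$. It is thus the optimal overlap at every intensity. Moreover, there is $c>0$ such that, for each $\lambda\leq\lambda_c$ and all sufficiently large $n$, every estimator satisfies
\[
\E[\ov_n]\leq n^{-c}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Scope of the results]
For general profiles, we prove that weak recovery fails at and below $\lambda_c$. We prove the stronger statement that the overlap tends to zero there only under (P) and \eqref{eq:weak-decay}. Positions, ages and parameters are known to the estimator, so our results do not contain the agnostic procedure of \cite{bl}. We give no closed formula for $\Gamma$ or for a positive $\lambda_c$, and we do not treat $d=1$.
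\end{remark}

\section{Information flow from infinity}\label{sec:flow}

We first bound all estimators by $\Gamma$, and then show that $\Gamma$ can be approached in a bounded window once the labels of a few old nodes are known. A {\it local rule} is a measurable function of the restriction of $G$ to a bounded window.

Edges will be used through the following normalisation. When $\psi(\kappa_{XY})>0$, set
\[
\xi_{XY}=\frac q{q-1}\left(\frac{\Ind_{\{X\sim Y\}}-\phout(\kappa_{XY})}{\psi(\kappa_{XY})}-\frac1q\right).
\]
Conditionally on the nodes and their labels, these variables are independent, and
\begin{equation}\label{eq:xi}
\xi_{XY}\text{ has mean }\ip{\sigma_X}{\sigma_Y}
\text{ and variance at most }\frac{4\phin(\kappa_{XY})}{\psi(\kappa_{XY})^2}.
\end{equation}
As observed in \cite{bl}, the profiles have a common continuity point at which $\psi>0$. Hence $\psi\geq b_0>0$ on some interval $[t_-,t_+]$ with $0<t_-<t_+$. We call a pair {\it informative} if $\kappa_{XY}\in[t_-,t_+]$. For such a pair, $|\xi_{XY}|\leq2/b_0$.

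\subsection{An upper bound for all estimators}

The following is a quantitative form of the necessary condition in \cite{abs}.

\begin{lemma}[Upper bound]\label{lem:upper}
For every $\lambda$ and all estimators, $\ov_n\leq\Gamma(\lambda)+o_{\Prob}(1)$.
\end{lemma}
\begin{proof}
Fix the auxiliary randomness and a permutation $\pi$, and set $D_X=\ip{\sigma_X-m_X}{\pi\hat\sigma_X}$, so that $|D_X|\leq2$. If $|x-y|>R$, then $D_Y$ is determined by $G$ and the labels outside $B(x,R)$. Given these data, the mean of $D_X$ is at most $|m_X^R-m_X|$ in absolute value. The expected number of pairs within distance $R$ is $O_R(n)$. Since $\Var N_n=\lambda n$, we obtain
\[
\E\Bigl(\sum_{X\in G_n}D_X\Bigr)^2
\leq2\E\Bigl[N_n\sum_{X\in G_n}|m_X^R-m_X|\Bigr]+O_R(n)
=2(\lambda n)^2\,\E^0|m_o^R-m_o|+o(n^2),
\]
uniformly over estimators. Letting $n\to\infty$ and then $R\to\infty$ gives $\sum_XD_X=o_{\Prob}(n)$. Finally, $\sum_X\ip{m_X}{\pi\hat\sigma_X}\leq\sum_X\max_i\ip{e_i}{m_X}$, and the last sum is $(\Gamma(\lambda)+o_{\Prob}(1))N_n$ by the ergodic theorem.
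\end{proof}

\begin{lemma}[Monotonicity and right-continuity]\label{lem:right}
The function $\Gamma$ is nondecreasing and right-continuous.
\end{lemma}
\begin{proof}
Define $\Gamma^R$ as $\Gamma$, with $m_o^R$ in place of $m_o$. It is the best mean score given $G$ and the labels outside $B(0,R)$, and it decreases to $\Gamma$. Independent thinning shows that it is nondecreasing in $\lambda$.

Let $\lambda'>\lambda$. An observer at intensity $\lambda$ can simulate additional labelled nodes outside the ball, with intensity $\lambda'-\lambda$, and all their edges outside the ball. This reproduces the observation at intensity $\lambda'$, unless an additional node lies in the ball or has a neighbour in it. By (A0), this exception has probability $O_R(\lambda'-\lambda)$, locally uniformly in $\lambda$. Thus $\Gamma^R$ is continuous. Its infimum $\Gamma$ is upper semicontinuous and nondecreasing, hence right-continuous.
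\end{proof}

\subsection{Old nodes}

\begin{lemma}[Old labels are determined from infinity]\label{lem:old}
Suppose $\Gamma(\lambda)>0$. Under the Palm law at $V=(0,u)$, we have $\E|\sigma_V-m_V|^2\to0$ as $u\to0$.
\end{lemma}
\begin{proof}
For $X\neq V$, compute $m_X$ in the graph without $V$. These vectors are still measurable with respect to the sigma-field $\T$ of the graph with $V$. Choose $b>0$ such that, with positive probability, the typical node has age at least $b$ and $m_o\neq0$. For $u<b$, let $A_u$ be the set of points of $\R^d\times[b,1]$ that form an informative pair with $V$. It is the spatial dilation by $u^{-\gamma/d}$ of a fixed bounded set. Put
\[
S_u=\frac1{\lambda|A_u|}\sum_{X\in A_u}\xi_{VX}\,m_X,\qquad
L_u=\frac1{\lambda|A_u|}\sum_{X\in A_u}m_X\sigma_X^\top.
\]
By \eqref{eq:xi}, $\E|S_u-L_u\sigma_V|^2=O(|A_u|^{-1})$. The mean ergodic theorem gives $L_u-\E L_u\to0$ in $L^1$, after approximating the fixed set by finite unions of boxes.

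The matrix $\E L_u$ does not depend on $u$, and it is unchanged if $\sigma_X$ is replaced by $m_X$. It is therefore symmetric, nonnegative and nonzero. It commutes with permutations, which act irreducibly on $\R^{q-1}$, so it equals $\theta\,\Id$ with $\theta>0$. Consequently $S_u/\theta-\sigma_V\to0$ in probability. The projection of $S_u/\theta$ on the unit ball is then a $\T$-measurable estimator of $\sigma_V$ with vanishing mean square error, and $m_V$ does at least as well.
\end{proof}

\subsection{Replacing distant labels with young nodes}

Fix $\varepsilon>0$. In this subsection, {\it base nodes} have ages in $(0,1]$ and {\it new nodes} have ages in $(1,1+\varepsilon]$.

\begin{lemma}[Local computation of relative labels]\label{lem:sprinkle}
For every cube $Q$ and every $\eta>0$, there are a cube $\Lambda\supset Q$ and sigma-fields $\F,\F^+$ with
\[
\sigma\bigl(G(\Lambda\times(0,1])\bigr)\subset\F\subset
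\sigma\bigl(G(\Lambda\times(0,1+\varepsilon])\bigr),\qquad
\F\vee\T\subset\F^+,
\]
such that, with probability at least $1-\eta$, all base nodes $X,Y$ in $Q$ satisfy
\begin{equation}\label{eq:sprinkle}
\bigl|\E[\ip{\sigma_X}{\sigma_Y}\mid\F]-\E[\ip{\sigma_X}{\sigma_Y}\mid\F^+]\bigr|\leq\eta.
\end{equation}
\end{lemma}
\begin{proof}
{\it An unbiased measurement.}
A $k$-chain from $X$ to $Y$ is a sequence $Z_1,\ldots,Z_k$ in $\R^d\times(1,1+\varepsilon]$ such that all consecutive pairs in $X,Z_1,\ldots,Z_k,Y$ are informative. For given $X\neq Y$, the $k$-chains have positive measure for some $k$. Indeed, since $d\geq2$, any two positions are joined by a path whose steps have a prescribed length. We can therefore take all ages equal to $1+\varepsilon/2$ and all arguments $\kappa$ equal to $(t_-+t_+)/2$, and then perturb this chain.

It follows that there are a cube $Q'\supset Q$ and constants $k_0,v_0>0$ such that the following event has probability at least $1-\eta/2$: for all base nodes $X\neq Y$ in $Q$, there is $k\leq k_0$ for which the set $A$ of $k$-chains located in $Q'$ has measure at least $v_0$. On this event, take the smallest such $k$ and put
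\[
\Phi_{XY}=\frac{(q-1)^k}{\lambda^k|A|}\sum_{(Z_1,\ldots,Z_k)\in A}
\xi_{XZ_1}\xi_{Z_1Z_2}\cdots\xi_{Z_kY},
\]
where the sum runs over distinct new nodes. By \eqref{eq:simplex}, \eqref{eq:xi} and the Mecke formula, its mean given the labelled graph $G$ is $\ip{\sigma_X}{\sigma_Y}$. Moreover, $|\Phi_{XY}|$ is at most a constant times the $k_0$-th power of the number of new nodes in $Q'$. Let $C_1$ be the second moment of this bound.

{\it Information entering a large cube.}
Let $\Lambda$ be a cube tiled by $J$ translates $Q'_1,\ldots,Q'_J$ of $Q'$. Write $G_\Lambda=G(\Lambda\times(0,1])$ and let $\sigma_\Lambda$ be its labels. Let $O_i$ consist of the new nodes of $Q'_i$, their mutual edges, and their edges to base nodes of $Q'_i$. Let $\Xi$ consist of $G$ and the labels of base nodes outside $\Lambda$. Define
\[
\F_i=\sigma(G_\Lambda,O_1,\ldots,O_{i-1}),\qquad \F_i^+=\F_i\vee\sigma(\Xi).
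\]
Given $(G_\Lambda,\sigma_\Lambda)$, the family $(O_i)$ is independent of $\Xi$. The chain rule for mutual information and the data processing inequality give
\begin{equation}\label{eq:chain}
\sum_{i=1}^JI(O_i;\Xi\mid\F_i)=I(O_1,\ldots,O_J;\Xi\mid G_\Lambda)
\leq I(\sigma_\Lambda;\Xi\mid G_\Lambda).
\end{equation}

Let $\mathcal U$ consist of the labelled base nodes outside $\Lambda$ and the variables $U_{XY}$ of the base pairs not contained in $\Lambda$. Given $G_\Lambda$, it is independent of $\sigma_\Lambda$. Together with $G_\Lambda$, it determines the set $\partial$ of nodes of $G_\Lambda$ having a potential edge to a base node outside $\Lambda$. Now $\Xi$ is a function of $G_\Lambda$, $\mathcal U$ and the labels on $\partial$. The right-hand side of \eqref{eq:chain} is thus at most $\E|\partial|\log q$. The probability that a typical node has a potential edge longer than $r$ tends to zero as $r\to\infty$, so $\E|\partial|=o(J)$. For large $J$, some term $I(O_i;\Xi\mid\F_i)$ is therefore as small as we wish.

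{\it Conclusion.}
Translate $\Lambda$ so that $Q'_i=Q'$, and take $\F=\F_i$ and $\F^+=\F_i^+$. Let $\Delta$ be the total variation distance between the conditional laws of $O_i$ given $\F$ and given $\F^+$. Pinsker's inequality gives $2\E\Delta^2\leq I(O_i;\Xi\mid\F_i)$. Given the labelled graph $G$, the variable $O_i$ is independent of $O_1,\ldots,O_{i-1}$. Hence the two conditional expectations in \eqref{eq:sprinkle} are the means of $\Phi_{XY}$ under these two laws. Under both laws, $\Phi_{XY}$ has second moment at most $C_1$. By Cauchy--Schwarz, the means differ by at most $2\sqrt{C_1\Delta}$, simultaneously for all pairs. Markov's inequality concludes the proof.
\end{proof}

We combine the last two lemmas. Given $a>0$, call the nodes of age at most $a$ {\it anchors}.

\begin{proposition}[Attaching nodes to anchors]\label{prop:pointer}
Suppose $\Gamma(\lambda)>0$ and let $\eta>0$. For every sufficiently large $K$, and then every sufficiently small $a$, a cube $Q$ of volume $K/a$ admits a local rule with the following properties.
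\begin{enumerate}
\item It assigns to each node $X$ of $G$ in $Q$ an anchor $V(X)$ in $Q$, and
\[
\E\sum_{X\in Q}\ip{\sigma_X}{\sigma_{V(X)}}>(\Gamma(\lambda)-\eta)\lambda|Q|,
\]
where the sum is zero if $Q$ has no anchor.
\item It partitions the anchors of $Q$ into their true communities with probability at least $1-\eta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take small $\varepsilon,\eta'>0$, and first allow the rule to use ages up to $1+\varepsilon$. Apply Lemma~\ref{lem:sprinkle} with $\eta'$, and write
\[
r_{XY}=\E[\ip{\sigma_X}{\sigma_Y}\mid\F],\qquad m_X^+=\E[\sigma_X\mid\F^+].
\]
Let $\mathcal E$ be the event that \eqref{eq:sprinkle} holds with $\eta'$, that all $q$ labels occur among the anchors of $Q$, and that each of these anchors satisfies
\[
|\sigma_V-m_V^+|+\E\bigl[|\sigma_V-m_V^+|\bigm|\F^+\bigr]\leq\eta'.
\]
The second condition fails with probability at most $qe^{-\lambda K/q}$. The mean number of anchors is $\lambda K$, and $\T\subset\F^+$. For fixed $K$, Lemma~\ref{lem:old} therefore gives $\E\sum_V|\sigma_V-m_V^+|^2\to0$ as $a\to0$. We may thus assume $\Prob(\mathcal E^c)\leq3\eta'$ and $\lambda|Q|\geq1$.

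On $\mathcal E$, every base node $X$ and every anchor $V$ in $Q$ satisfy
\[
|r_{XV}-\ip{m_X^+}{\sigma_V}|\leq2\eta'.
\]
If $X$ is also an anchor, $r_{XV}$ is within $3\eta'$ of $\ip{\sigma_X}{\sigma_V}$, which gives the partition.

Let $V(X)$ maximise $r_{XV}$. This choice is $\F$-measurable. Hence, with $N_Q$ the number of base nodes in $Q$ and sums over these nodes,
\begin{align*}
\E\sum_X\ip{\sigma_X}{\sigma_{V(X)}}=\E\sum_X\max_Vr_{XV}
&\geq\E\sum_X\max_i\ip{e_i}{m_X^+}-2\eta'\lambda|Q|-2\E[N_Q\Ind_{\mathcal E^c}]\\
&\geq\bigl(\Gamma(\lambda)-2\eta'-2\sqrt{6\eta'}\bigr)\lambda|Q|.
\end{align*}
The last step uses Jensen's inequality and $\E N_Q^2\leq2(\lambda|Q|)^2$. Assigning arbitrary anchors to the new nodes costs at most $\varepsilon\lambda|Q|$.

Finally, apply \eqref{eq:scaling} with $r^d=1+\varepsilon$. The rule becomes a local rule for $G$, the parameter $a$ becomes $a/(1+\varepsilon)$, and $K$ is unchanged. Taking $\varepsilon$ and $\eta'$ small enough gives the result.
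\end{proof}

The window of this rule may be much larger than $Q$. The proposition therefore gives no useful control on dependence between errors in neighbouring cubes. The next section provides this control for the anchors.

\section{From weak recovery to exact synchronisation}\label{sec:sync}

Write $\|\cdot\|$ for the Frobenius norm. We consider two properties of the intensity $\lambda$.
\begin{description}[leftmargin=1.5cm,style=nextline]
\item[(W)] There are $c>0$, a sequence of volumes $n\to\infty$, and possibly randomised functions of $G_n$ assigning vectors $\tau_X\in\R^{q-1}$ with $|\tau_X|\leq1$ to its nodes, such that
\[
\Prob\Bigl(\Bigl\|\sum_{X\in G_n}\sigma_X\tau_X^\top\Bigr\|\geq c\lambda n\Bigr)\longrightarrow1.
\]
\item[(S)] The graph $G(B_1\times(0,\infty))$ almost surely determines the partition of all its nodes into communities.
\end{description}
Since $N_n\ov_n\leq\sqrt{q-1}\,\|\sum_X\sigma_X\hat\sigma_X^\top\|$, property (W) holds as soon as $\limsup_n\Prob(\ov_n\geq\varepsilon)=1$ for some estimators and some $\varepsilon>0$.

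\begin{proposition}[Exact synchronisation]\label{prop:sync}
Property (W) implies property (S).
\end{proposition}

To prove this, insert two nodes $V=(x,u)$ and $W=(y,v)$ with independent uniform labels. For $A\geq0$, let $\mathcal G_A$ be generated by the graph on the Poisson nodes of $B_1\times(A,\infty)$ and by their edges to $V$ and $W$. Set
\[
h_A=\E[\ip{\sigma_V}{\sigma_W}\mid\mathcal G_A].
\]
As $A\to\infty$ through the integers, this reverse martingale converges almost surely and in $L^2$ to a limit $h_\infty$. All these quantities are limits of posteriors in finite graphs, and are jointly measurable in $(V,W)$.

\begin{lemma}[Zero--one law]\label{lem:zero-one}
For fixed $V,W$, either $h_\infty=0$ almost surely, or $\mathcal G_0$ almost surely determines whether $\sigma_V=\sigma_W$.
\end{lemma}
\begin{proof}
Mark each Poisson node $X$ of $B_1\times(0,\infty)$ with its label, with $U_{XV}$ and $U_{XW}$, and with a sequence of independent uniform variables. Use the $j$-th variable for the pair formed by $X$ and the $j$-th node born after it. For fixed $(\sigma_V,\sigma_W)$, the observations generating $\mathcal G_A$ are then functions of the marked nodes of age greater than $A$.

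The marked processes on the slices $B_1\times(k,k+1]$ are independent. By Kolmogorov's zero--one law, $h_\infty$ is almost surely a function of $(\sigma_V,\sigma_W)$. By symmetry, it depends only on whether these labels agree. If its two values coincide, they equal $\E h_\infty=0$. Otherwise $h_\infty$, which is $\mathcal G_0$-measurable, reveals whether the labels agree.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sync}]
{\it Removing old nodes.}
By \eqref{eq:scaling}, view the vectors in (W) as functions of $G(B_1\times(0,n])$. With probability $e^{-\lambda A}$, this graph has no node of age at most $A$, and its conditional law is then that of $G(B_1\times(A,n])$. Applying the same functions to the latter graph multiplies the failure probability by at most $e^{\lambda A}$. Choose integers $A_n\to\infty$ so slowly that the failure probability still tends to zero. From now on, the vectors $\tau_X$ are computed from $G(B_1\times(A_n,n])$, and sums run over the nodes of this graph.

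Let $\nu_n$ be the expectation of the signed measure that puts mass
\[
(\lambda n)^{-2}\ip{\sigma_X}{\sigma_Y}\ip{\tau_X}{\tau_Y}
\]
at the pair of positions of $(X,Y)$, for all $X$ and $Y$. These measures have bounded total variation. Their total mass is $(\lambda n)^{-2}\E\|\sum_X\sigma_X\tau_X^\top\|^2\geq c^2-o(1)$. Along a subsequence, they converge weakly to a nonzero signed measure $\nu$ on the closure of $B_1^2$.

{\it Testing with two inserted nodes.}
Fix ages $u,v$, and let the positions $x,y$ vary in $\R^d$. Let $\omega_d$ be the volume of the unit ball. For a node $X$ of age $s$, put
\[
k_V(X)=\frac{g(u,s)}{\lambda n\,\omega_d(t_+-t_-)}\Ind_{\{\kappa_{VX}\in[t_-,t_+]\}},\qquad
S_V=\sum_Xk_V(X)\,\xi_{VX}\,\tau_X,
\]
and define $k_W$ and $S_W$ in the same way. As a function of $x$, the quantity $\lambda n\,k_V(X)$ is a probability density. It is supported within distance $(t_+/g(u,A_n))^{1/d}\to0$ of the position of $X$. By \eqref{eq:simplex} and \eqref{eq:xi},
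\[
F_n(x,y):=(q-1)^2\,\E\bigl[\ip{\sigma_V}{\sigma_W}\ip{S_V}{S_W}\bigr]
=\E\sum_{X,Y}k_V(X)k_W(Y)\ip{\sigma_X}{\sigma_Y}\ip{\tau_X}{\tau_Y}.
\]
Thus the measures $F_n(x,y)\dd x\dd y$ have a common bounded support and converge weakly to $\nu$.

The Poisson sum $\sum_Xk_V(X)$ has mean at most one, and its terms are at most one for large $n$. Its fourth moment is therefore bounded, and so is $\E\ip{S_V}{S_W}^2$. Since $\ip{S_V}{S_W}$ is determined by $\mathcal G_{A_n}$ and the auxiliary randomness, Cauchy--Schwarz gives $|F_n(x,y)|\leq C(\E h_{A_n}^2)^{1/2}$. By dominated convergence,
\[
|\nu|\leq C(\E h_\infty^2)^{1/2}\dd x\dd y.
\]
Hence $\nu$ has a density, which is nonzero on a set $\mathcal N\subset B_1^2$ of positive measure. This set does not depend on $u,v$. For every $(u,v)$ and almost every $(x,y)\in\mathcal N$, the second alternative of Lemma~\ref{lem:zero-one} holds.

{\it Using the symmetries.}
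By Fubini's theorem, there are distinct $x_0,y_0\in B_1$ for which this alternative holds for almost every $(u,v)$. Set $K_0=\sqrt d/|x_0-y_0|$. Any two distinct positions $x,y$ are the images of $x_0,y_0$ under a similarity, which maps $B_1$ into the closed ball $B(x,K_0|x-y|)$. The corresponding map \eqref{eq:scaling} preserves null sets of ages. So, for almost every pair of ages, the graph in this ball determines whether the two labels agree.

By the Mecke formula, $G(B_1\times(0,\infty))$ almost surely determines whether $\sigma_X=\sigma_Y$ for all nodes $X,Y$ such that $B(x,K_0|x-y|)\subset B_1$. Join two such nodes when their labels agree. The positions in each community are dense in $B_1$, so the connected components of the resulting observable graph are exactly the communities.
\end{proof}

\section{Optimal recovery}\label{sec:recovery}

\subsection{A finite-size criterion}

Local labellings are defined up to permutations, which we align with the following lemma. A field is $M$-dependent if its restrictions to two sets at $\ell_\infty$ distance greater than $M$ are independent.

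\begin{lemma}[Alignment on a grid]\label{lem:grid}
For each integer $M\geq1$ and each $\eta>0$, there is $p(M,\eta)>0$ with the following property. Suppose that each site $z\in\{1,\ldots,N\}^d$ carries a random permutation $\pi_z$ and is either good or bad. Suppose that these states are $M$-dependent, and that each site is bad with probability at most $p(M,\eta)$. For neighbouring sites, we observe a permutation $Y_{zz'}$, which equals $\pi_z^{-1}\pi_{z'}$ whenever both sites are good.

Then one can compute permutations $\hat\pi_z$ in $O(N^d)$ operations such that, with probability tending to one as $N\to\infty$, there is a permutation $\rho$ for which all but $\eta N^d$ sites are good and satisfy $\hat\pi_z=\rho\pi_z$.
\end{lemma}

The proof is in Appendix~\ref{app:grid}. To apply it, tile space with translates $Q_z$ of a cube $Q$, and let $Q_z^+$ be the union of the $3^d$ cubes around $Q_z$. Let the anchors now be the nodes with age in an interval $I\subset(0,1]$. An {\it anchor rule} is a local rule, translated to each $z$, that gives labels $\tau^z_V$ to the anchors $V$ of $Q_z^+$. Call $z$ good if all $q$ true labels occur among the anchors of $Q_z$, and if there is a permutation $\pi_z$ with $\sigma_V=\pi_z\tau_V^z$ for all anchors of $Q_z^+$.

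For neighbours $z,z'$, let $Y_{zz'}$ be the permutation such that $\tau^z=Y_{zz'}\tau^{z'}$ on the anchors of $Q_z$, if it exists and is unique. Otherwise take the identity. When both sites are good, $Y_{zz'}=\pi_z^{-1}\pi_{z'}$.

In $G_n$, we keep a grid of $N^d$ cubes whose windows lie in $B_n$, leaving out $o_{\Prob}(n)$ nodes. When Lemma~\ref{lem:grid} applies, we obtain
\begin{equation}\label{eq:anchors}
\hat\pi_z\tau_V^z=\rho\,\sigma_V\quad\text{for all anchors }V\text{ of }Q_z,
\end{equation}
outside at most $\eta N^d$ exceptional cubes. If $N_z$ are independent Poisson counts of mean $\mu\geq1$, Cauchy--Schwarz and the law of large numbers give
\begin{equation}\label{eq:exceptional}
\sum_{z\text{ exceptional}}N_z\leq\Bigl(\eta N^d\sum_zN_z^2\Bigr)^{1/2}
\leq\bigl(\sqrt{2\eta}+o_{\Prob}(1)\bigr)\mu N^d.
\end{equation}

\begin{lemma}[Finite-size criterion]\label{lem:criterion}
Suppose that $\lambda|I||Q|\geq1$ and that an anchor rule gives $M$-dependent states, each bad with probability at most $p(M,1/100)$. Then weak recovery is possible.
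\end{lemma}
\begin{proof}
Label the anchors by the left-hand side of \eqref{eq:anchors}, and all other nodes independently at random. By \eqref{eq:exceptional}, the overlap is at least $|I|(1-2\sqrt{2/100})-o_{\Prob}(1)$.
\end{proof}

\begin{corollary}\label{cor:S}
Suppose (S) holds and let $p>0$. For every sufficiently large $K$, and then every sufficiently small $a$, there is an anchor rule with $I=(0,a]$ and $|Q|=K/a$ whose states are $2$-dependent and bad with probability less than $p$. In particular, (W), (S) and weak recovery are equivalent.
\end{corollary}
\begin{proof}
Some label is missing among the anchors of $Q_z$ with probability at most $qe^{-\lambda K/q}$. By \eqref{eq:scaling}, $G(Q_z^+\times(0,1])$ is a copy of $G(B_1\times(0,3^dK/a])$, in which the anchors are the nodes of age at most $3^dK$. For fixed $K$, property (S) and martingale convergence show that their partition can be found with probability tending to one as $a\to0$. This rule only reads $Q_z^+$, so the states are $2$-dependent. The equivalence follows from Lemma~\ref{lem:criterion} and Proposition~\ref{prop:sync}.
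\end{proof}

The next statement is contained in \cite{bl} for $q=2$. We use the same count of common neighbours.

\begin{corollary}\label{cor:finite}
Weak recovery is possible for all sufficiently large $\lambda$.
\end{corollary}
\begin{proof}
Let $A$ be the bounded set of points $Z\in\R^d\times(3/4,1]$ whose argument $\kappa$ with the point $(0,1/2)$ lies in the middle third of $[t_-,t_+]$. Fix a small centred cube $Q_0=Q$, and take $I=[1/2,1/2+K/(\lambda|Q|)]$. For fixed $K$ and large $\lambda$, every anchor of $Q_0^+$ forms an informative pair with every point of $A$. For two distinct such anchors,
\[
\frac{q-1}{\lambda|A|}\sum_{Z\in A}\xi_{XZ}\xi_{ZY}
\]
has conditional mean $\ip{\sigma_X}{\sigma_Y}$ and variance $O(1/\lambda)$. The number of anchors in $Q_0^+$ is Poisson with mean $3^dK$, so their partition is found with probability tending to one as $\lambda\to\infty$. The dependence range depends on neither $K$ nor $\lambda$. Taking $K$ and then $\lambda$ large, we can apply Lemma~\ref{lem:criterion}.
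\end{proof}

\subsection{The algorithm}

\begin{definition}[Recovery through anchors]\label{def:algorithm}
Given $a$, a cube $Q$, an anchor rule with $I=(0,a]$, and a local rule $X\mapsto V(X)$, proceed as follows.
\begin{enumerate}
\item Apply both rules to each cube $Q_z$ of the grid kept in $B_n$.
\item Compute the permutations $Y_{zz'}$, and then the permutations $\hat\pi_z$ of Lemma~\ref{lem:grid}.
\item For $X$ in $Q_z$, return $\hat\sigma_X=\hat\pi_z\tau^z_{V(X)}$. Return $e_1$ where this is undefined.
\end{enumerate}
\end{definition}

\begin{proposition}[Optimality and stability]\label{prop:algorithm}
Suppose weak recovery is possible at $\lambda$, and let $\varepsilon>0$. The rules can be chosen so that this algorithm uses $O(n+N_n+|E_n|)$ operations and satisfies $\Prob(\ov_n\geq\Gamma(\lambda)-\varepsilon)\to1$ at every intensity in a neighbourhood of $\lambda$.
\end{proposition}
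\begin{proof}
Lemma~\ref{lem:upper} gives $\Gamma(\lambda)>0$, and (S) holds by Proposition~\ref{prop:sync}. Choose $\eta$ with $\eta+2\sqrt{2\eta}<\varepsilon$. Take $K$ large and then $a$ small, so that Proposition~\ref{prop:pointer} and Corollary~\ref{cor:S} both apply and give
\begin{equation}\label{eq:strict}
\lambda|Q|>1,\qquad \Prob(z\text{ is bad})<p(2,\eta),\qquad
\frac1{\lambda|Q|}\E\sum_{X\in Q}\ip{\sigma_X}{\sigma_{V(X)}}>\Gamma(\lambda)-\eta.
\end{equation}

Both rules can be replaced by finite tables. Indeed, divide their windows into small boxes in position and age, compatible with the cubes $Q_z$ and with the threshold $a$. As the mesh tends to zero, the occupied boxes and the edges between them generate the observation. By martingale convergence, each rule agrees, with probability arbitrarily close to one, with a function of these finite data. We give a default output if a box contains two nodes. The strict inequalities \eqref{eq:strict} are preserved. Each node and each edge belongs to a bounded number of windows, which gives the running time.

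Now keep the rules fixed. The left-hand sides in \eqref{eq:strict} are continuous in the intensity, since they involve only bounded windows. The inequalities therefore remain true, with the same right-hand sides, at all intensities close to $\lambda$.

At such an intensity, \eqref{eq:anchors} gives $\hat\sigma_X=\rho\sigma_{V(X)}$ outside the exceptional cubes. The sums $\sum_{X\in Q_z}\ip{\sigma_X}{\sigma_{V(X)}}$ are identically distributed and finitely dependent, so they obey the law of large numbers. Together with \eqref{eq:exceptional}, this gives
\[
\ov_n\geq\Gamma(\lambda)-\eta-2\sqrt{2\eta}-o_{\Prob}(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Consider the set of intensities at which weak recovery is possible. It is nonempty by Corollary~\ref{cor:finite}. It is an upper set, since one may thin the nodes and label the discarded ones at random. It is open by Proposition~\ref{prop:algorithm} with $\varepsilon<\Gamma(\lambda)$. It therefore equals $(\lambda_c,\infty)$ for some $\lambda_c\in[0,\infty)$. If $\limsup_n\Prob(\ov_n\geq\varepsilon)=1$, then (W) holds, and $\lambda>\lambda_c$ by Corollary~\ref{cor:S}. This proves the first assertion.

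The second follows from Lemma~\ref{lem:upper} and Proposition~\ref{prop:algorithm}. For $\lambda>\lambda_c$, the same two results give $\Gamma(\lambda')\geq\Gamma(\lambda)-\varepsilon$ for all $\lambda'$ close to $\lambda$. With Lemma~\ref{lem:right}, this proves the third.
\end{proof}

\section{Power-law profiles}\label{sec:power}

We now assume (P). By \eqref{eq:xi}, the conditional variance of $\xi_{XY}$ is at most $C\kappa_{XY}^\delta$ whenever $\kappa_{XY}\geq t_1$.

\subsection{Vanishing of the threshold}

\begin{proof}[Proof of Theorem~\ref{th:power}, first assertion]
Suppose $\gamma<\delta/(\delta+1)$. We use the following result of Gracar, L\"uchtrath and M\"orters \cite[Theorem~1.1(a) and the subsequent Remark~(iv)]{gracar2021}. For $d\geq2$, the kernel $g$ and a nonincreasing profile regularly varying with index $-\delta$, the WDRCM has no infinite component at sufficiently small intensity. Apply this to a profile $\min\{1,Ct^{-\delta}\}\geq\phin$. For small $\lambda$, the potential edges of $G$ then form only finite components. Given these edges, permuting the labels in one component preserves their law and does not change $G$. Hence $m_o=0$, and $\lambda_c>0$ by Lemma~\ref{lem:upper}.

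Suppose $\gamma\geq\delta/(\delta+1)$. We prove (S) for every $\lambda$, using young common neighbours as in the robustness argument of \cite{gracar2021}. Insert $V,W$ at distinct positions inside $B_1$. Consider the nodes $Z$ of age $s\geq s_0$ that form an informative pair with $V$. For large $s_0$, they lie in $B_1$ and satisfy $t_1\leq\kappa_{ZW}\leq Cs^{1-\gamma}$. Their ages form a Poisson process with intensity proportional to $s^{\gamma-1}\dd s$.

Given these nodes and $(\sigma_V,\sigma_W)$, the variables $(q-1)\xi_{VZ}\xi_{ZW}$ are independent. They have mean $\ip{\sigma_V}{\sigma_W}$ and variance at most $Cs^{(1-\gamma)\delta}$. The weights $s^{-(1-\gamma)\delta}$ have an almost surely infinite sum, because $(1-\gamma)(1+\delta)\leq1$. The corresponding weighted averages therefore converge in probability to $\ip{\sigma_V}{\sigma_W}$. The Mecke formula gives (S), and Corollary~\ref{cor:S} gives $\lambda_c=0$.
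\end{proof}

\subsection{Propagating a small overlap to all scales}

\begin{proposition}[Polynomial finite-size criterion]\label{prop:polynomial}
Assume \eqref{eq:weak-decay}. There is $c=c(d,\gamma,\delta)>0$ such that, for each $\lambda$ and all sufficiently large $n$, the following holds. If a local rule labels the nodes of $G_n$ with $\E[\ov_n]\geq n^{-c}$, then weak recovery is possible at $\lambda$. The rule may read $G$ in an arbitrary bounded window.
\end{proposition}

We use the nuclear norm $\|M\|_*=\operatorname{tr}\sqrt{M^\top M}$ of square matrices. By polar decomposition, each $M_i$ can be made nonnegative symmetric by multiplication with an orthogonal matrix. Hence
\begin{equation}\label{eq:nuclear}
\max_{O_i\text{ orthogonal}}\Bigl\|\sum_iM_iO_i\Bigr\|_*=\sum_i\|M_i\|_*.
\end{equation}
Moreover, the norm on the left depends on the matrices $M_i$ only through the products $M_i^\top M_j$. We will estimate these products from long edges.

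\begin{proof}
We prove (W). Base nodes have ages in $(0,1]$, and new nodes now have ages in $(1,2]$. Fix $\alpha\in(0,1)$. If $\delta\geq2$, condition \eqref{eq:weak-decay} allows us to require
\begin{equation}\label{eq:alpha}
\delta(1-\alpha\gamma)<1.
\end{equation}
Below, the exponents $c_i>0$ depend only on $d,\gamma,\delta$, and the constants $C$ do not depend on $n$ or on the rule.

Tile space with translates of $B_n$, called cubes of level zero. Group them dyadically into cubes of level $k$ and volume $n_k=2^{dk}n$. For each such cube $Q$, we construct observable vectors $\tau_Z^Q$ of norm at most one, indexed by its new nodes, and set
\[
M_Q=\frac1{\lambda|Q|}\sum_{Z\in Q}\sigma_Z(\tau_Z^Q)^\top.
\]

{\it Level zero.}
Apply the given rule to $Q$, obtaining labels $\hat\sigma_X$ for its base nodes. For $X$ of age $s$, let $A_X\subset\R^d\times(1,2]$ be the set of points that form an informative pair with $X$. Its measure is proportional to $s^{-\gamma}$, and its spatial radius is at most $Cs^{-\gamma/d}$. Call $X$ usable if $s>n^{-\alpha}$ and $A_X\subset Q\times(1,2]$. The expected number of other base nodes in $Q$ is at most $Cn(n^{-\alpha}+n^{(\alpha\gamma-1)/d})$. For a new node $Z$ in $Q$, put
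\[
w_Z=(q-1)\sum_{X\text{ usable}:\ Z\in A_X}\frac{\xi_{XZ}\,\hat\sigma_X}{\lambda|A_X|}.
\]
The norm of $w_Z$ is dominated by a Poisson sum with bounded terms and bounded mean. It thus has an exponential tail, uniformly in $n$ and $Z$.

Given the labelled graph $G$, the new nodes, with their labels and their edges to $G$, form a marked Poisson process. By \eqref{eq:simplex} and \eqref{eq:xi}, the conditional mean of $\sum_Z\sigma_Zw_Z^\top$ is $\sum_{X\text{ usable}}\sigma_X\hat\sigma_X^\top$. The mean square deviation from it is at most $Cn$. Set $D=(\log n)^2$ and $\tau_Z^Q=D^{-1}w_Z\Ind_{\{|w_Z|\leq D\}}$. Since $N_n\ov_n\leq\|\sum_X\sigma_X\hat\sigma_X^\top\|_*$, these estimates give
\begin{equation}\label{eq:level-zero}
\theta_0:=\E\|M_Q\|_*\geq\frac{\E[\ov_n]-Cn^{-c_1}}{(\log n)^2}.
\end{equation}

{\it Merging cubes.}
Let $Q$ have level $k\geq1$ and children $Q_1,\ldots,Q_{2^d}$. Write $M_i=M_{Q_i}$, and $\tau_Z=\tau_Z^{Q_i}$ for $Z\in Q_i$. We construct below observable matrices $H_{ij}$ with
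\begin{equation}\label{eq:gram}
\E\|H_{ij}-M_i^\top M_j\|\leq Cn_k^{-c_2}.
\end{equation}
For a matrix $H$, let $f(H)$ be the sum of the square roots of the positive eigenvalues of its symmetric part. Then $f(M^\top M)=\|M\|_*$, and Weyl's inequality gives $|f(H)-f(H')|\leq(q-1)\|H-H'\|^{1/2}$. Choose measurably orthogonal matrices $O_i$ that maximise $f(H_Q)$, where
\[
H_Q=4^{-d}\sum_{i,j}O_i^\top H_{ij}O_j,
\]
and set $\tau_Z^Q=O_i^\top\tau_Z$ for $Z\in Q_i$. Then $M_Q=2^{-d}\sum_iM_iO_i$. By \eqref{eq:nuclear},
\begin{equation}\label{eq:merge}
\|M_Q\|_*\geq2^{-d}\sum_i\|M_i\|_*-\Delta_Q,\qquad
\Delta_Q=2(q-1)\max_{i,j}\|H_{ij}-M_i^\top M_j\|^{1/2}.
\end{equation}
By \eqref{eq:gram}, the mean loss at level $k$ satisfies $\zeta_k:=\E\Delta_Q\leq Cn_k^{-c_2/2}$.

{\it Proof of \eqref{eq:gram} when $\delta<2$.}
For $i\neq j$, set
\[
H_{ij}=\frac1{(\lambda n_{k-1})^2}
\sum_{\substack{Z\in Q_i,\ Z'\in Q_j\\ \kappa_{ZZ'}\geq t_1}}\xi_{ZZ'}\,\tau_Z\tau_{Z'}^\top.
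\]
The edges in this sum have not been used at lower levels. Condition on all nodes, all labels and the edges already used. By \eqref{eq:xi}, the mean of $H_{ij}$ is then $M_i^\top M_j$, up to the omitted pairs. These contribute $O(n_k^{-1})$ in expectation. Since $\kappa_{ZZ'}\leq Cn_k$, the expected conditional variance is at most $Cn_k^{\delta-2}$. This proves \eqref{eq:gram} for $i\neq j$, with $c_2=(2-\delta)/2<1$.

For a cube $Q$ of level zero, define $H_Q$ by the same formula, summing over pairs in $Q$ and dividing by $(\lambda n)^2$. At higher levels, take $H_{ii}=H_{Q_i}$. The errors $\epsilon_k=\E\|H_Q-M_Q^\top M_Q\|$ satisfy
\[
\epsilon_0\leq Cn^{-c_2},\qquad \epsilon_k\leq2^{-d}\epsilon_{k-1}+Cn_k^{-c_2}.
\]
Since $c_2<1$, this gives $\epsilon_k\leq C'n_k^{-c_2}$, and hence \eqref{eq:gram} on the diagonal.

{\it Proof of \eqref{eq:gram} when $\delta\geq2$.}
We use the base nodes $V$ of $Q$ with age in $(n_k^{-\alpha},n_{k-1}^{-\alpha}]$. Their mean number $\mu_k$ is proportional to $n_k^{1-\alpha}$. They are not usable, and the age intervals of different levels are disjoint, so their edges to new nodes have not been used. Set
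\[
S_{V,i}=\frac1{\lambda n_{k-1}}\sum_{Z\in Q_i:\ \kappa_{VZ}\geq t_1}\xi_{VZ}\,\tau_Z,\qquad
H_{ij}=\frac{q-1}{\mu_k}\sum_VS_{V,i}S_{V,j}^\top.
\]
Under the same conditioning, the mean of $S_{V,i}$ is $M_i^\top\sigma_V$, up to the omitted nodes. These occupy a set of measure $O(n_k^{\alpha\gamma})$. Also, $\kappa_{VZ}\leq Cn_k^{1-\alpha\gamma}$. Given the labelled graph $G$, the mean square of $S_{V,i}-M_i^\top\sigma_V$ is therefore at most
\[
C\bigl(n_k^{2(\alpha\gamma-1)}+n_k^{\delta(1-\alpha\gamma)-1}\bigr).
\]
Both exponents are negative, by \eqref{eq:alpha}. Next, by \eqref{eq:simplex}, the matrix $(q-1)\mu_k^{-1}\sum_V\sigma_V\sigma_V^\top$ is within $C\mu_k^{-1/2}$ of $\Id$ in $L^2$. Finally, $\lambda n_{k-1}\|M_i\|$ is at most the number of new nodes in $Q_i$, which is independent of the labelled graph $G$. Cauchy--Schwarz now gives \eqref{eq:gram}.

{\it Conclusion.}
We have $\sum_{k\geq1}\zeta_k\leq Cn^{-c_2/2}$. Take $c<\min\{c_1,c_2/2\}$. If $n$ is large and $\E[\ov_n]\geq n^{-c}$, then \eqref{eq:level-zero} gives
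\[
\theta:=\theta_0-\sum_{k\geq1}\zeta_k>0.
\]
Keep this $n$ fixed, and let the level $k$ of $Q$ tend to infinity. By iterating \eqref{eq:merge}, $\|M_Q\|_*$ is at least the average of the norms over its subcubes of level zero, minus the sum over $1\leq j\leq k$ of the average loss over its subcubes of level $j$.

At each fixed level, these variables are identically distributed and finitely dependent, so their averages converge in probability to their means. The levels $j>J$ contribute at most $\sum_{j>J}\zeta_j$ in expectation, uniformly in $k$. Hence $\|M_Q\|_*\geq\theta-o_{\Prob}(1)$.

The vectors $\tau^Q_Z$ only use the graph within a fixed distance of $Q$, with ages at most two. Give the zero vector to all other nodes of a slightly larger cube, and rescale by \eqref{eq:scaling}. This proves (W), and Corollary~\ref{cor:S} gives weak recovery.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:power}, second assertion]
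Let $\lambda\leq\lambda_c$. Weak recovery is impossible by Theorem~\ref{th:main}. Proposition~\ref{prop:polynomial} therefore gives $\E[\ov_n]\leq n^{-c}$ for all large $n$ and all local rules. This covers all estimators, after fixing their auxiliary randomness.

Suppose that $\Gamma(\lambda)>0$. In Proposition~\ref{prop:pointer}, label the anchors according to the estimated partition, and give each node $X$ the label of $V(X)$. Take $\eta$ small, fix $K$ and let $a\to0$. We obtain local rules with expected overlap at least $\Gamma(\lambda)/2$ on arbitrarily large cubes, a contradiction.

Thus $\Gamma=0$ on $(0,\lambda_c]$. By Theorem~\ref{th:main}, $\Gamma$ is right-continuous everywhere, and is positive and continuous on $(\lambda_c,\infty)$. It is therefore continuous on $(0,\infty)$.
\end{proof}

\appendix
\section{Proof of the alignment on a grid (Lemma~\ref{lem:grid})}\label{app:grid}

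We use a hierarchy of blocks with votes along their faces, as in \cite{ammss}, and allow one small defective region in each block.

\paragraph{Good blocks.}
Set $\ell_k=2^{k+k_0}$, $L_0=1$ and $L_k=\ell_kL_{k-1}$. Choose $k_0$ so large that
\[
\eta_k:=\sum_{j=1}^k\frac{(2M+2)^d}{\ell_j}\leq\min\{\eta/2,1/5\}\qquad\text{for all }k.
\]
A $k$-block is a cube of side $L_k$, made of $\ell_k^d$ blocks of level $k-1$. The $0$-blocks are the sites. For $k\geq1$, call a $k$-block good if the indices of its bad sub-blocks have $\ell_\infty$ diameter at most $M$. Let $p_k$ be the largest probability that a $k$-block is bad. By $M$-dependence, $p_k\leq\ell_k^{2d}p_{k-1}^2$. The numbers $a_k=(2\ell_{k+1})^{2d}p_k$ therefore satisfy $a_k\leq a_{k-1}^2$. Taking $p(M,\eta)=(2\ell_1)^{-2d}/2$ gives $p_k\leq2^{-2^k}$.

\paragraph{Recursive alignment.}
For each block $B$, we compute permutations $(\hat\pi_z^B)_{z\in B}$ with the following property. If $B$ is a good $k$-block, there is $\rho_B$ such that, in each section of $B$ by a coordinate hyperplane, all but a fraction $\eta_k$ of the sites are good and satisfy $\hat\pi_z^B=\rho_B\pi_z$. At level zero, the identity has this property.

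Let $B_i$ be the sub-blocks of a $k$-block $B$. For adjacent indices $i,j$, let $Y_{ij}$ be the most frequent value of
\[
\hat\pi_z^{B_i}\,Y_{zz'}\,(\hat\pi_{z'}^{B_j})^{-1}
\]
over neighbouring sites $z\in B_i$ and $z'\in B_j$. If both sub-blocks are good, then $Y_{ij}=\rho_{B_i}\rho_{B_j}^{-1}$, because $2\eta_{k-1}<1/2$.

Search for a cube $D$ of $(M+1)^d$ indices and permutations $(\chi_i)_{i\notin D}$ such that $\chi_i^{-1}\chi_j=Y_{ij}$ for all adjacent $i,j\notin D$. Each candidate $D$ is checked by a graph search. Set $\hat\pi_z^B=\chi_i\hat\pi_z^{B_i}$ for $z\in B_i$, where $\chi_i$ is the identity if $i\in D$ or if the search fails.

Suppose $B$ is good, and let $D_0$ be a cube of $(M+1)^d$ indices containing those of its bad sub-blocks. The search succeeds, since $D=D_0$ and $\chi_i=\rho_{B_i}^{-1}$ form a solution. For any solution, $\chi_i\rho_{B_i}=\chi_j\rho_{B_j}$ whenever $i,j$ are adjacent and outside $D\cup D_0$.

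Consider the union of the coordinate hyperplanes of indices that miss $D\cup D_0$. There are such hyperplanes in every direction, so this union is connected, as $d\geq2$. Its complement has at most $(2M+2)^d$ indices. Let $\rho_B$ be the common value of $\chi_i\rho_{B_i}$ on the union. A section of $B$ meets $\ell_k^{d-1}\geq\ell_k$ sub-blocks, so the required property holds with $\eta_k$.

\paragraph{The whole grid and the running time.}
Take the largest $k$ with $L_k\leq\sqrt N$. Then $k$ is of order $\sqrt{\log N}$, so $N^dp_k\to0$. With probability tending to one, all $k$-blocks in the grid are good. They cover all but $o(N^d)$ sites, and the votes along a spanning tree align them correctly. This gives the stated accuracy.

We store only the permutations $\chi_i$, so that evaluating $\hat\pi_z^B$ in a $j$-block costs $O(j)$ operations. Processing a $j$-block then costs $O(j\ell_j^dL_{j-1}^{d-1}+\ell_j^{2d})$. The cost per site is
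\[
O\bigl(j/L_{j-1}+(\ell_j/L_{j-1})^d\bigr),
\]
which is summable in $j$. The last votes and a final pass down the hierarchy cost $O(N^d)$. \qed

\end{document}
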